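\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\ \rule{4pt}{4pt}\par\medskip}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\begin{center}
{\LARGE\bf Zero-order estimate for the quaternionic\\[2mm]
Monge-Amp\`ere equation without iteration}

\bigskip
Claude. Autonomous unpublished manuscript
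\end{center}

\begin{quote}\small
{\bf Abstract}\\
A short proof is given of the theorem of Alesker and Verbitsky on the
quaternionic Monge-Amp\`ere equation: on a compact HKT-manifold with
holomorphically trivial canonical bundle, solutions obey a zero-order a
priori estimate and are unique up to a constant. The equation is tested
against one negative power of the solution, whose additive constant is
chosen so that this power has integral one. The Sobolev-Poincar\'e
inequality then bounds the oscillation directly. The bound is linear in
$\|e^f-1\|_{C^0}$, so uniqueness is a special case of it.
\end{quote}

{\small\tableofcontents}

\section{Introduction}

We give a new proof of the zero-order estimate and of the uniqueness
theorem in the quaternionic Calabi problem, both due to Alesker and
Verbitsky \cite{AV10}. Its analytic tools are Stokes' formula and the
Sobolev-Poincar\'e inequality. We begin with the setting.

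\begin{definition}
A manifold $M$ of real dimension $4n$ is {\bf hypercomplex} if it is
equipped with integrable complex structures $I,J,K$ such that $IJ=-JI=K$.
\end{definition}

These operators act on vectors from the right, and on forms by
$(J\eta)(X_1,\dots,X_k)=\eta(X_1J,\dots,X_kJ)$. Types of forms and the
differentials $\pt,\bar\pt$ always refer to $I$. We write
$\pt_J=J^{-1}\circ\bar\pt\circ J$.

\begin{definition}
A Riemannian metric $g$ preserved by $I,J,K$ determines the $(2,0)$-form
$\Omega(X,Y)=-g(X,YJ)+\sqrt{-1}\,g(X,YK)$. When $\pt\Omega=0$, one calls
$g$ {\bf an HKT-metric} and $\Omega$ {\bf an HKT-form}.
\end{definition}

Throughout the article $M$ is a compact connected hypercomplex manifold,
$\Omega$ is an HKT-form, and $\Theta$ is a nowhere vanishing holomorphic
$(2n,0)$-form on $(M,I)$. For a smooth real function $f$, the
quaternionic Monge-Amp\`ere equation on a real function $\phi$ is
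\begin{equation}\label{MA}
(\Omega+\pt\pt_J\phi)^n=e^f\Omega^n.
\end{equation}
The theorem of \cite[Corollaries 4.10 and 5.7]{AV10} says that a solution
is unique up to a constant, and that a normalized solution is bounded in
terms of $M$, $\Omega$ and $\|f\|_{C^0}$. We obtain both assertions
(Corollaries \ref{C:unique} and \ref{C:bound}) from the inequality
\[
\osc\phi:=\max_M\phi-\min_M\phi\leq C(M,\Omega)\,\|e^f-1\|_{C^0},
\]
which is Theorem \ref{T:main}.

Let us compare this with the earlier proofs. The argument of \cite{AV10}
follows Yau \cite{Y}: an $L^2$-bound is proved first, and is then raised
to $L^\infty$ by Moser iteration. Uniqueness is obtained there
separately, from a complex Hessian equation and the strong maximum
principle. Alesker and Shelukhin \cite{AS13,AS17}, following B\l ocki
\cite{B}, combine the Alexandrov-Bakelman-Pucci (ABP) inequality with an
$L^1$-bound coming from a Green function. Sroka \cite{S1} simplified
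their proof by means of a Cherrier-type inequality, Moser iteration and
the same $L^1$-bound. The shortest treatments known to us are those of
Gentili and Zhang \cite{GZ} and of Gentili and Vezzoni \cite{GV}. They
quote Sz\'ekelyhidi's refinement \cite{Sz} of the ABP inequality, and
take the integral bound from a Green function or from the weak Harnack
inequality. The sharp estimate of \cite{S2} uses solutions of auxiliary
complex Monge-Amp\`ere equations, as does the recent heat kernel proof of
Guo, Song and Sturm \cite{GSS} in the K\"ahler case.

Thus each of these proofs needs an integral bound on $\phi$, and a second
argument that turns it into a pointwise bound. We need neither step.
Since a $C^2$-function is at most quadratic near its minimum, the
integral of $(\phi-\min\phi)^{-2n}$ diverges. Hence the integral of
$(\phi-a)^{-2n}$ can be given any positive value by a choice of
$a<\min\phi$. This integral occurs twice: it controls the right-hand side
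of the energy inequality, and it is a power of the norm estimated by the
Sobolev inequality. Once its value is prescribed, no unknown quantity is
left, and there is nothing to iterate.

\begin{remark}
The preparatory statements are known, and we prove them to keep the text
self-contained. Lemma \ref{L:positive} is \cite[Lemma 4.9]{AV10}.
Proposition \ref{P:energy} is Yau's integration by parts, as in
\cite[Proposition 5.3]{AV10}, written for an arbitrary weight. Lemma
\ref{L:phase} is a form of a theorem of Verbitsky \cite{V2}, for which we
give a direct argument. Negative powers are classical test functions
\cite{M}, and a test function with a pole just beyond the extremum of the
solution occurs in the proof of \cite[Theorem 8.16]{GT}; in both places
they accompany an iteration. Tosatti and Weinkove \cite{TW} apply the
Sobolev-Poincar\'e inequality to truncations of $\phi-\min\phi$, after an
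ABP estimate. For linear equations one can also avoid iteration by
symmetrization \cite{T}. Our contribution is the normalization
\eqref{norm} and the resulting proof of Theorem \ref{T:main}, which we
have not seen elsewhere.
\end{remark}

\begin{remark}
The estimates of \cite{AS13,AS17,S1,S2,GZ,GV} do not require the form
$\Theta$, and some of them do not require $\pt\Omega=0$. We keep the
hypotheses of \cite{AV10} and do not reprove these extensions. Existence
of solutions is not considered here.
\end{remark}

\section{Differential forms on HKT-manifolds}

This section contains the linear algebra and the version of Stokes'
formula that we use. For the basic properties of $\pt_J$ and of q-real
forms see \cite{V1,AV06}.

\subsection{Reality and positivity}

A $(2,0)$-form $\eta$ is {\bf q-real} if $J\bar\eta=\eta$. Passing from
$\eta$ to the quadratic form $\eta(X,XJ)$ identifies q-real $(2,0)$-forms
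with quaternionic Hermitian forms; in particular $\Omega$ goes to $g$. We
write $\eta\geq0$ or $\eta>0$ if this quadratic form is non-negative or
positive definite. For instance, $\alpha\wedge J^{-1}\bar\alpha\geq0$ for
every $(1,0)$-form $\alpha$, its quadratic form being
$|\alpha(X)|^2+|\alpha(XJ)|^2$. If $u$ is a real function, then
$\pt_Ju=J^{-1}\overline{\pt u}$, and $\pt\pt_Ju$ is q-real because $\pt$
and $\pt_J$ anticommute.

Let $\eta$ be q-real. By the spectral theorem for quaternionic Hermitian
matrices, at any point there is a basis $e_j,J^{-1}\bar e_j$
($1\leq j\leq n$) of the $(1,0)$-forms in which
\begin{equation}\label{diag}
\Omega=\sum_j\sigma_j,\qquad \eta=\sum_j\lambda_j\sigma_j,\qquad
\sigma_j=e_j\wedge J^{-1}\bar e_j,\quad\lambda_j\in\R.
\end{equation}
If $\pt u=\sum_j(x_je_j+y_jJ^{-1}\bar e_j)$, then
\[
\pt u\wedge\pt_Ju\wedge\bigwedge_{l\ne j}\sigma_l
=(|x_j|^2+|y_j|^2)\,\frac{\Omega^n}{n!}.
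\]
Expanding the powers of $\eta$ and $\Omega$, we see that
\begin{equation}\label{mixed}
\frac{\pt u\wedge\pt_Ju\wedge\eta^k\wedge\Omega^{n-1-k}}{\Omega^n}\geq0
\qquad\text{for }\eta\geq0,\quad 0\leq k\leq n-1.
\end{equation}
For $k=0$ this ratio equals $\frac1{4n}|du|_g^2$. We absorb the numerical
factor into the norm and put
\begin{equation}\label{grad}
|du|^2:=\frac{\pt u\wedge\pt_Ju\wedge\Omega^{n-1}}{\Omega^n}.
\end{equation}

\subsection{The holomorphic volume form}

The form $\bar\Theta$ is closed and has type $(0,2n)$. So
$\pt\beta\wedge\bar\Theta=d(\beta\wedge\bar\Theta)$ for every smooth
$(2n-1,0)$-form $\beta$, and
\begin{equation}\label{stokes}
\int_M\pt\beta\wedge\bar\Theta=0.
\end{equation}

In Sections 4 and 5 of \cite{AV10} the form $\Theta$ is assumed to be
{\bf q-positive}, that is, equal to $\Omega^n$ times a positive function.
The next lemma serves only to remove this assumption.

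\begin{lemma}\label{L:phase}
A constant multiple of $\Theta$ is q-positive.
\end{lemma}

\begin{pf}
Write $\Theta=\rho\,e^{\sqrt{-1}\theta}\Omega^n$ with $\rho>0$ and
$\theta\colon M\to\R/2\pi\mathbb Z$. For the globally defined form
$\beta=e^{\sqrt{-1}\theta}\,\pt_J\theta\wedge\Omega^{n-1}$, formula
\eqref{stokes} reads
\[
\int_M\left(\frac{\pt\pt_J\theta\wedge\Omega^{n-1}}{\Omega^n}
+\sqrt{-1}\,|d\theta|^2\right)\rho\,\Omega^n\wedge\bar\Omega^n=0.
\]
The first summand is real by \eqref{diag}, and
$\Omega^n\wedge\bar\Omega^n$ is a positive volume form. The imaginary
part gives $d\theta=0$.
\end{pf}

From now on we scale $\Theta$ so that
\[
\mu:=\Omega^n\wedge\bar\Theta
\]
is a positive volume form of total mass $1$. It depends only on $M$ and
$\Omega$, since the ratio of two choices of $\Theta$ is holomorphic,
hence constant. All $L^p$-norms are taken with respect to $\mu$.

\section{Energy inequality for the quaternionic Monge-Amp\`ere equation}

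In this section $\phi\in C^2(M,\R)$ is a solution of \eqref{MA}, and
$\Omega_\phi:=\Omega+\pt\pt_J\phi$. The goal is Proposition
\ref{P:energy}, the only consequence of the equation that enters the
estimate.

\begin{lemma}\label{L:positive}
One has $\Omega_\phi>0$ everywhere.
\end{lemma}

\begin{pf}
At a minimum point of $\phi$ we have $d\phi=0$, so in holomorphic
coordinates
$\pt\pt_J\phi=\sum\phi_{j\bar k}\,dz_j\wedge J^{-1}d\bar z_k$ there, with
$(\phi_{j\bar k})\geq0$. This is a sum of forms
$\alpha\wedge J^{-1}\bar\alpha$, hence $\Omega_\phi>0$ at that point. The
eigenvalues $\lambda_j$ of $\Omega_\phi$ in \eqref{diag} vary
continuously and have product $e^f\neq0$. As $M$ is connected, they stay
positive.
\end{pf}

\begin{proposition}\label{P:energy}
If $\chi$ is a smooth monotone function on an open interval containing
$\phi(M)$, then
\[
\int_M|\chi'(\phi)|\,|d\phi|^2\,\mu\leq\int_M|\chi(\phi)|\,|e^f-1|\,\mu.
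\]
\end{proposition}

\begin{pf}
Put $T=\sum_{k=0}^{n-1}\Omega_\phi^k\wedge\Omega^{n-1-k}$, so that
$\pt\pt_J\phi\wedge T=\Omega_\phi^n-\Omega^n$. For any smooth $\phi$,
whether a solution or not, $\pt T=0$, and \eqref{stokes} with
$\beta=\chi(\phi)\,\pt_J\phi\wedge T$ gives
\begin{equation}\label{parts}
\int_M\chi'(\phi)\,\pt\phi\wedge\pt_J\phi\wedge T\wedge\bar\Theta
=\int_M\chi(\phi)\,(\Omega^n-\Omega_\phi^n)\wedge\bar\Theta.
\end{equation}
This identity involves only two derivatives of $\phi$, so it extends to
$\phi\in C^2$ by approximation. For a solution, the right-hand side is
$\int_M\chi(\phi)(1-e^f)\,\mu$. On the left, $\chi'$ does not change
sign, and
$\pt\phi\wedge\pt_J\phi\wedge T\wedge\bar\Theta\geq|d\phi|^2\mu$ by Lemma
\ref{L:positive}, \eqref{mixed} and \eqref{grad}. It remains to take
absolute values.
\end{pf}

\section{Zero-order estimate and uniqueness}

We now prove the main result, Theorem \ref{T:main}. Set
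$r=\frac{4n}{2n-1}$, the Sobolev exponent in dimension $4n$. The
classical Sobolev-Poincar\'e inequality on a compact connected Riemannian
manifold (see e.g.\ \cite[Chapter 2]{H}), applied to the metric conformal
to $g$ with volume form $\mu$, provides a constant $S=S(M,\Omega)$ such
that
\begin{equation}\label{sobolev}
\Big\|v-\int_Mv\,\mu\Big\|_{L^r}\leq S\,\|dv\|_{L^2}
\qquad\text{for all }v\in C^1(M,\R).
\end{equation}

\begin{theorem}\label{T:main}
Let $M^{4n}$ be a compact connected hypercomplex manifold with an
HKT-form $\Omega$ and a nowhere vanishing holomorphic $(2n,0)$-form. Then
every solution $\phi\in C^2(M,\R)$ of \eqref{MA} satisfies
\[
\osc\phi\leq256\,nS^2\,\|e^f-1\|_{C^0}.
\]
\end{theorem}

\begin{pf}
Put $F=\|e^f-1\|_{C^0}$ and fix any $t>32\,nS^2F$. It suffices to show
that $\osc\phi\leq8t$.

In a chart centered at a minimum point, $\phi-\min\phi=O(|x|^2)$, and
$|x|^{-4n}$ is not integrable near $0\in\R^{4n}$. Therefore, by monotone
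convergence, the continuous function $a\mapsto\int_M(\phi-a)^{-2n}\mu$
runs from $0$ to $+\infty$ as $a$ runs from $-\infty$ to $\min\phi$. The
same applies to $-\phi$. So we can choose $a<\min\phi$ and $b>\max\phi$
such that
\begin{equation}\label{norm}
\int_Mw_\pm^{-2n}\,\mu=1,\qquad\text{where}\quad
w_+=\frac{\phi-a}{t},\quad w_-=\frac{b-\phi}{t}.
\end{equation}

Let $v_\pm=w_\pm^{\frac12-n}$. Then $v_\pm^r=w_\pm^{-2n}$, so
$\|v_\pm\|_{L^r}=1$. Apply Proposition \ref{P:energy} with
$\chi(\phi)=w_\pm^{-2n}$, for which
$|\chi'(\phi)|=\frac{2n}{t}w_\pm^{-2n-1}$. By \eqref{norm} and the choice
of $t$,
\[
\|dv_\pm\|_{L^2}^2
\leq\frac{n^2}{t^2}\int_Mw_\pm^{-2n-1}|d\phi|^2\,\mu
\leq\frac{nF}{2t}\leq\frac1{64S^2}.
\]
By \eqref{sobolev}, the $L^r$-distance from $v_\pm$ to its mean value is
at most $\frac18$. This mean value is positive and $\|v_\pm\|_{L^r}=1$,
so it differs from $1$ by at most $\frac18$. Hence
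$\|v_\pm-1\|_{L^r}\leq\frac14$, and
\[
\int_M\big(|v_+-1|+|v_--1|\big)\,\mu\leq\frac12.
\]

Take a point $x\in M$ where the integrand is at most $\frac12$. Both
$v_+(x)$ and $v_-(x)$ are at least $\frac12$, so
$w_\pm(x)\leq2^{2/(2n-1)}\leq4$. Thus
\[
\osc\phi<b-a=t\,\big(w_+(x)+w_-(x)\big)\leq8t,
\]
as required.
\end{pf}

\begin{corollary}\label{C:unique}
Any two smooth solutions of \eqref{MA} differ by a constant. The equation
is elliptic at every smooth solution, and a solution can exist only if
$\int_M(e^f-1)\,\Omega^n\wedge\bar\Theta=0$.
\end{corollary}

\begin{pf}
Let $\phi,\psi$ be smooth solutions. The form $\Omega_\phi$ is
$\pt$-closed, so it is an HKT-form by Lemma \ref{L:positive}. We have
$(\Omega_\phi+\pt\pt_J(\psi-\phi))^n=\Omega_\phi^n$. Theorem
\ref{T:main}, applied to $\Omega_\phi$ and $f=0$, gives
$\osc(\psi-\phi)=0$. The linearization of \eqref{MA} at $\phi$ is
$u\mapsto n\,\pt\pt_Ju\wedge\Omega_\phi^{n-1}$, and its symbol is
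definite by \eqref{grad} for $\Omega_\phi$. The integral condition is
\eqref{parts} with $\chi=1$.
\end{pf}

Finally, we state the estimate in the form given in \cite{AV10}.

\begin{corollary}\label{C:bound}
Let $\phi\in C^2(M,\R)$ be a solution of \eqref{MA}, normalized by one of
the conditions
\[
\int_M\phi\,\Omega^n\wedge\bar\Omega^n=0,\qquad
\int_M\phi\,\Omega^n\wedge\bar\Theta=0.
\]
Then $\|\phi\|_{C^0}\leq256\,nS^2\big(e^{\|f\|_{C^0}}-1\big)$. In
particular, $\|\phi\|_{C^0}$ is bounded in terms of $M$, $\Omega$ and
$\|f\|_{C^0}$ alone.
\end{corollary}

\begin{pf}
Under either condition $\phi$ vanishes somewhere, so
$\|\phi\|_{C^0}\leq\osc\phi$. Now use Theorem \ref{T:main} and the
inequality $|e^f-1|\leq e^{|f|}-1$.
\end{pf}

\end{document}
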